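\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Subsets of regular surfaces in Heisenberg groups]{On subsets of low-dimensional regular surfaces\\ in Heisenberg groups}
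\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"assler, Pinamonti, and Zambanini proved that a $k$-regular set in $\Hn$, $1\le k\le n$, has big pieces of Lipschitz images if it satisfies a geometric lemma for projection $\beta$-numbers and a weak geometric lemma for horizontal $\beta$-numbers. We show that the whole set lies in the image of one regular map $\R^k\to\Hn$. More generally, we characterize the closed subsets of such surfaces by a Carleson condition, with no assumption on their measure or density. The same condition characterizes the regular images of subsets of $\R^k$ in every Carnot group.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

We study which subsets of the Heisenberg group $\Hn$ can be covered by a well-parametrized $k$-dimensional surface, for $1\le k\le n$. For $k=1$ this is the traveling salesman problem, treated in \cite{FFP,LS,Li} after Jones' work in the plane \cite{Jo}. For $k>1$, the results of Hahlomaa \cite{Ha}, of F\"assler, Pinamonti, and Zambanini \cite{FPZ}, and of Chen, F\"assler, and Zambanini \cite{CFZ} apply to Ahlfors $k$-regular sets, as does the metric theory of Bate, Hyde, and Schul \cite{BHS}. They provide Lipschitz images that cover a fixed proportion of the set in each ball.

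\subsection*{A necessary and sufficient condition}
Let $\pi:\Hn\to\R^{2n}$ be the projection $\pi(z,t)=z$. Our starting point is \cite[Theorem 1.1]{FPZ}: a $k$-regular set $E\subset\Hn$ has \emph{big pieces of Lipschitz images} (BPLI) of subsets of $\R^k$ if
\begin{equation}\label{eq:FPZ}
E\in\mathrm{GLem}(\beta_{1,\pi,A(2n,k)},2)\quad\text{and}\quad E\in\mathrm{WGL}(\beta_{\infty,\mathcal V_k}).
\end{equation}
These conditions are recalled in Section \ref{ss:coeff}. We remove the regularity assumption, replace the weak geometric lemma by a condition on pairs of points, cover all of $E$ by one surface, and prove the converse.

The surfaces are those of David \cite{Da}. A map $f$ from a closed set $A\subset\R^k$ to a metric space is \emph{$L$-regular} if it is $L$-Lipschitz and the preimage of every ball of radius $r$ can be covered by at most $L$ balls of radius $r$. A \emph{regular $k$-surface} is the image of a regular map defined on all of $\R^k$. It is a $k$-regular set, and for $k=1$ it is a regular curve.

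We use two coefficients that make sense for any set. Let $A(m,k)$ be the family of affine $k$-planes in $\R^m$; for now $m=2n$. Given $S\subset\R^m$ and $W\in A(m,k)$, put
\[
\cP(S,W):=\sup\sum_i t_i^{k+1},\qquad t_i=\dist(z_i,W),
\]
where the supremum runs over the finite families of points $z_i\in S\setminus W$ for which the Euclidean balls $B^m(z_i,t_i/2)$ are pairwise disjoint. The \emph{packing $\beta$-number} of $E$ is
\[
b_E(x,r):=r^{-k-1}\inf_{W\in A(m,k)}\cP\big(\pi(E\cap B(x,r)),W\big).
\]
For $\delta\in(0,1)$, we set $v_{E,\delta}(x,r):=1$ if there are $y,y'\in E\cap B(x,r)$ with
\[
d(y,y')\ge r/4\quad\text{and}\quad|\pi(y)-\pi(y')|\le\delta\,d(y,y'),
\]
and $v_{E,\delta}(x,r):=0$ otherwise. Thus $v_{E,\delta}$ detects nearly vertical pairs. Below, $dx$ is Haar measure and $\nu=2n+2$ is the homogeneous dimension.

\begin{theorem}\label{t:main}
Let $1\le k\le n$. A closed set $E\subset\Hn$ is contained in a regular $k$-surface in $\Hn$ if and only if there are $\delta\in(0,1)$ and $C_0<\infty$ such that
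\begin{equation}\label{eq:C}
\int_0^{r_0}\!\!\int_{B(x_0,r_0)}\big(b_E(x,r)^2+v_{E,\delta}(x,r)\big)\,dx\,\frac{dr}{r^{\nu-k+1}}\le C_0\,r_0^k
\end{equation}
for every ball $B(x_0,r_0)$. The constants in each condition depend only on $n$ and on the constants in the other.
\end{theorem}

The range of $k$ is optimal: for $k>n$ the group $\Hn$ is purely $k$-unrectifiable \cite{Ma}, so it contains no regular $k$-surface. On $k$-regular sets, $b_E$ is dominated by the projection $\beta$-numbers, and we obtain the following strengthening of \cite[Theorem 1.1]{FPZ}.

\begin{corollary}\label{c:regular}
Let $1\le k\le n$, and let $E\subset\Hn$ be a $k$-regular set satisfying \eqref{eq:FPZ}. Then $E\subset f(\R^k)$ for a regular map $f:\R^k\to\Hn$. In place of $\mathrm{WGL}(\beta_{\infty,\mathcal V_k})$, it suffices to assume that the term $v_{E,\delta}$ satisfies the bound in \eqref{eq:C} for one $\delta\in(0,1)$.
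\end{corollary}

In particular, each set $E\cap B(x,r)$ is covered entirely by boundedly many Lipschitz images of balls of radius $r$. The one that covers the most measure is a big piece.

Theorem \ref{t:main} is the combination of two results. The first holds in every Carnot group $\G$, where $\pi:\G\to\R^m$ is the projection to the first layer and $\nu$ is the homogeneous dimension.

\begin{theorem}\label{t:carnot}
Let $1\le k\le m$. A closed set $E\subset\G$ is the image of a closed subset of $\R^k$ under a regular map if and only if it satisfies \eqref{eq:C} for some $\delta$ and $C_0$. The constants depend only on each other and on $\G$.
\end{theorem}

The second uses the contact structure of $\Hn$. It is the counterpart for regular maps of the Lipschitz extension theorem of Wenger and Young \cite{WY}.

\begin{theorem}\label{t:ext}
Let $1\le k\le n$ and let $A\subset\R^k$ be closed. Every $L$-regular map $f:A\to\Hn$ extends to an $L'$-regular map $F:\R^k\to\Hn$, with $L'=L'(L,n)$.
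\end{theorem}

\subsection*{Connections with earlier covering theorems}
According to \cite[Corollary 1.5]{CFZ}, the $L^2$-based version of \eqref{eq:FPZ} characterizes the $k$-regular sets that have a corona decomposition by intrinsic Lipschitz graphs. For $k=1$, covering a $1$-regular BPLI set by a connected $1$-regular set is possible by \cite[Corollary 4.6]{FV}, and Li \cite{Li} characterized the subsets of rectifiable curves in Carnot groups.

In Euclidean space, David and Semmes \cite{DS1} placed each uniformly rectifiable set on a surface whose parametrization is regular relative to an $A_1$ weight, allowing one more ambient dimension. David and Toro \cite{DT} constructed bi-Lipschitz parametrizations of sets that are flat at all scales and have a bounded square function. The traveling salesman theorems of Azzam and Schul \cite{AS}, Villa \cite{Vi}, and Hyde \cite{Hy} do without Ahlfors regularity. They estimate the measure of the set, or of a surface through it, using $\beta$-numbers built from Hausdorff-type contents. Our $b_E$ is a packing variant of those numbers.

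One may ask whether the finiteness of the integral in \eqref{eq:C} is already enough to put a compact set in a Lipschitz image, as in the theorems of Jones and Li. This fails for $k\ge2$. We adapt a Euclidean example discussed by Badger and Schul \cite{BS}.

\begin{proposition}\label{p:cantor}
For $2\le k\le n$ there is a compact set $E\subset\Hn$ that lies in no Lipschitz image of $\R^k$, although for every $\delta\in(0,1)$
\[
\int_0^\infty\!\!\int_{\Hn}\big(b_E(x,r)^2+v_{E,\delta}(x,r)\big)\,dx\,\frac{dr}{r^{\nu-k+1}}<\infty .
\]
\end{proposition}

\subsection*{Outline of the proofs}
Condition \eqref{eq:C} passes to subsets, so we can work with finite sets. As in \cite{DS1,Ha,FPZ}, we form trees of cubes and stop when the set becomes vertical or tilts. There is no measure on the set, and the approximating planes need not be stable. We therefore define tilting through pairs of points and use the stopped cubes themselves as a measure. Regions of low density are discarded, as in L\'eger's work \cite{Le}.

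The trees are then assembled in $\R^k$, starting from the smallest scale, in the spirit of the square packings of \cite{BS}. A direct assembly loses a constant factor in each generation. To avoid this we make room for the smaller pieces by stretching a set of small measure. Planar stretching results go back to \cite{ACP,FK}, and the topic is closely related to Laczkovich's problem, recently solved by G\'asp\'ar \cite{Ga}. We prove the version we need and claim no priority for it.

The necessity of \eqref{eq:C} rests on Dorronsoro's theorem and on a comparison of sheets, in the manner of the big pieces arguments in \cite{DS2}. For Theorem \ref{t:ext} we regard $\Hn$ as a jet space and apply Whitney's theorem, an idea used in \cite{WY,DF}. The additional task is to keep the extension nondegenerate and away from $f(A)$.

\medskip
\textbf{Structure of the paper.} Section \ref{s:prelim} fixes notation and lists the classical results that we use. Section \ref{s:notions} discusses the coefficients and introduces cubes and charts. Proposition \ref{p:cantor} is proved in Section \ref{s:cantor}. In Section \ref{s:param} we construct regular parametrizations from a decomposition theorem, which is proved in Section \ref{s:corona}. Section \ref{s:nec} establishes the necessity of \eqref{eq:C}, and Section \ref{s:ext} contains the proof of Theorem \ref{t:ext}.

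\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
The symbols $\lesssim$ and $\sim$ hide constants whose dependence is specified in each section; dependence on $k$ and on the group is always allowed. Balls are closed unless stated otherwise, $B^k(p,r)$ is a ball in $\R^k$, and $|U|$ is the Lebesgue measure of $U\subset\R^k$. Dyadic cubes $I\subset\R^k$ are half-open, $\ell(I)$ is the side length, and $\lambda I$ is the concentric dilate. Linear maps carry the operator norm. The sets $E$ and $A$ are assumed to be nonempty.

\subsection{Carnot and Heisenberg groups}
Throughout, $\G$ is a Carnot group with first layer $\R^m$ and $1\le k\le m$. We fix a left-invariant homogeneous distance $d$ for which the homomorphism $\pi:\G\to\R^m$ is $1$-Lipschitz. Balls of radius $r$ have Haar measure $r^\nu$.

\begin{lemma}\label{l:chain}
Let $y_0,\dots,y_N\in\G$ satisfy $d(y_{j-1},y_j)\le s$ and $|\pi(y_j)-\pi(y_0)|\le s$ for $1\le j\le N$. Then $d(y_0,y_N)\lesssim\sqrt N\,s$.
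\end{lemma}

\begin{proof}
Assume that $y_0$ is the identity. The points $y_j'=y_j\cdot\exp(-\pi(y_j))$ lie in $\ker\pi$, and $d(y_j,y_j')\lesssim s$. All dilation weights on $\ker\pi$ are at least $2$. By \cite{HS}, applied with the weights halved, $d^2$ is comparable to a distance on $\ker\pi$; in $\Hn$ this distance is $|t-t'|$. Hence $d(y_0',y_N')^2\lesssim Ns^2$.
\end{proof}

The group $\Hn$ is $\R^{2n}\times\R$ with the product
\[
(z,t)\cdot(z',t')=\big(z+z',\,t+t'+\tfrac12(\xi\cdot\zeta'-\zeta\cdot\xi')\big),\qquad z=(\xi,\zeta)\in\R^n\times\R^n,
\]
and the distance given by the Kor\'anyi norm $(|z|^4+16t^2)^{1/4}$. We denote by $\mathcal V_k$ the family of left cosets of $k$-dimensional horizontal subgroups. The map $\pi$ is isometric on each of them.

Put $u=\frac12\xi\cdot\zeta-t$. The $t$-coordinate of $a^{-1}a'$ equals $\frac12(\xi'-\xi)\cdot(\zeta'-\zeta)-(u'-u-\zeta\cdot(\xi'-\xi))$, so
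\begin{equation}\label{eq:jet}
d(a,a')\sim|\xi'-\xi|+|\zeta'-\zeta|+|u'-u-\zeta\cdot(\xi'-\xi)|^{1/2}.
\end{equation}
For $\phi\in C^{1,1}(\R^n)$, let $J\phi(\xi)$ be the point with $(\xi,\zeta,u)=(\xi,\nabla\phi(\xi),\phi(\xi))$. By \eqref{eq:jet}, the map $J\phi:\R^n\to\Hn$ is Lipschitz, with a constant that depends only on $\Lip(\nabla\phi)$.

\subsection{Classical results}
We use the following four facts.

\smallskip\noindent
(D) \emph{Dorronsoro's theorem} \cite{Do,DS2}. If $g:\R^k\to\R^m$ is $L$-Lipschitz, $\lambda\ge1$, and $I_0$ is a dyadic cube, then
\[
\sum_{I\subset I_0}\Big(\ell(I)^{-k-1}\inf_{\alpha\text{ affine}}\int_{\lambda I}|g-\alpha|\Big)^2|I|\le C(k,m,\lambda)L^2|I_0|.
\]

\noindent
(B) \emph{The Brenier--McCann theorem} \cite{Br,Mc}. If $U\subset\R^k$ is bounded and open and $|U|=|B^k(0,\rho)|>0$, there is a convex $\rho$-Lipschitz function on $\R^k$ whose Alexandrov Hessian has determinant $1$ almost everywhere in $U$.

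\smallskip\noindent
(W) \emph{Whitney's $C^{1,1}$ extension theorem} \cite{Gl}, which we state by means of \eqref{eq:jet}. If $S\subset\Hn$ is compact and $d(a,a')\le L|\xi(a)-\xi(a')|$ on $S$, then $S\subset J\phi(\R^n)$ for some $\phi$ with $\Lip(\nabla\phi)\le C(n,L)$.

\smallskip\noindent
(T) \emph{Whitney triangulations} \cite[Section 5]{Va}. If $A\subsetneq\R^k$ is closed and nonempty, then $\R^k\setminus A$ has a locally finite triangulation whose $k$-simplices $\sigma$ satisfy $\diam\sigma\sim\dist(\sigma,A)$ and belong to finitely many similarity classes. The constants and the classes depend only on $k$.

\section{Quantitative notions for sets without a measure}\label{s:notions}

\subsection{Coefficients and geometric lemmas}\label{ss:coeff}
Both $b_E$ and $v_{E,\delta}$ increase with $E$. Hence \eqref{eq:C} passes to closed subsets with the same constants. It is also invariant under dilations and left translations. The function $r^{k+1}b_E(x,r)$ increases with the ball, and is therefore Lebesgue measurable. Families with one point show that
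\begin{equation}\label{eq:sup}
\dist(z,W)^{k+1}\le\cP(S,W),\qquad z\in S.
\end{equation}
Suppose that $W$ meets $S$. In an admissible family, all $t_i$ are at most $\diam S$, and by volume comparison at most $C(\diam S/t)^k$ of them lie in $(t/2,t]$ when $t\le\diam S$. Summing over dyadic $t$ gives
\begin{equation}\label{eq:bounded}
b_E(x,r)\lesssim\min\{1,\diam E/r\}^{k+1}.
\end{equation}

A closed set $E\subset\Hn$ is \emph{$k$-regular} if $\mathcal H^k(E\cap B(y,r))\sim r^k$ for $y\in E$ and $0<r\le\diam E$. For such a set, let
\begin{align*}
\beta_{1,\pi,A(2n,k)}(y,r)&=\inf_{W\in A(2n,k)}r^{-k-1}\int_{E\cap B(y,r)}\dist(\pi(x),W)\,d\mathcal H^k(x),\\
\beta_{\infty,\mathcal V_k}(y,r)&=\inf_{V\in\mathcal V_k}\ \sup_{x\in E\cap B(y,r)}d(x,V)/r .
\end{align*}
In integral form (see \cite[Section 3.2]{FPZ}), assumption \eqref{eq:FPZ} says that
\begin{equation}\label{eq:GL}
\int_0^{r_0}\!\!\int_{E\cap B(y_0,r_0)}h(y,r)\,d\mathcal H^k(y)\,\frac{dr}r\le C_h\,r_0^k,\qquad y_0\in E,\ r_0>0,
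\end{equation}
for $h=\beta_{1,\pi,A(2n,k)}^2$, and for the indicator $h$ of $\{\beta_{\infty,\mathcal V_k}>\eps\}$ whenever $\eps>0$.

\begin{lemma}\label{l:compare}
Let $E\subset\Hn$ be $k$-regular. The first condition in \eqref{eq:FPZ} implies the bound in \eqref{eq:C} for $b_E^2$, and the second implies it for $v_{E,1/2}$.
\end{lemma}

\begin{proof}
Constants may depend on the regularity constant of $E$. By \eqref{eq:bounded}, and since $v_{E,1/2}=0$ for $r>4\diam E$, the scales $r>\diam E$ contribute at most $Cr_0^k$. Let $r\le\diam E$, let $B(x,r)$ meet $E$, and let $y\in E\cap B(x,2r)$.

Fix a plane $W$ and an admissible family $z_i=\pi(y_i)$ with $y_i\in E\cap B(x,r)$. Denote by $\Theta$ the integral of $\dist(\pi(\cdot),W)$ over $E\cap B(y,4r)$. If some $t_i>r$, then $\Theta\gtrsim r^{k+1}\gtrsim r^{k+1}b_E(x,r)$. Otherwise the balls $B(y_i,t_i/2)\subset B(y,4r)$ are disjoint and the integrand is at least $t_i/2$ on the $i$-th one, so $\Theta\gtrsim\sum t_i^{k+1}$. It follows that
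\[
b_E(x,r)\lesssim\beta_{1,\pi,A(2n,k)}(y,4r).
\]
If $y_1,y_2$ are within distance $s$ of some $V\in\mathcal V_k$, then $|\pi(y_1)-\pi(y_2)|\ge d(y_1,y_2)-4s$. Hence $v_{E,1/2}(x,r)=1$ implies $\beta_{\infty,\mathcal V_k}(y,4r)\ge1/128$. We average both estimates over $y\in E\cap B(x,2r)$, a set of measure $\gtrsim r^k$, and apply Fubini's theorem and \eqref{eq:GL}.
\end{proof}

\subsection{Cubes and charts}\label{ss:cubes}
Let $X\subset\G$ be finite with $\diam X<1$. Choose $X_0\subset X_1\subset\cdots$, where $X_j$ is a maximal subset of $X$ with mutual distances at least $10^{-j}$. Then $X_0$ is a single point and $X_j=X$ for large $j$. Attach each point of $X_{j+1}$ to a nearest point of $X_j$. For $x\in X_j$, the points of $X$ whose chain of attachments passes through $x$ at level $j$ form a \emph{cube} $Q$, with center $x_Q=x$ and size $\ell(Q)=10^{-j}$.

Cubes of different sizes are regarded as different, and the notation $T\subset Q$ includes the requirement $\ell(T)\le\ell(Q)$. Each cube has boundedly many children. Every point is at distance less than $10^{-j}/9$ from its ancestor in $X_{j+1}$, which gives
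\[
X\cap B(x_Q,\ell(Q)/3)\subset Q\subset B(x_Q,2\ell(Q)).
\]
A \emph{cell} is either a cube or a point of $X$. A point has size $0$ and is its own center. Disjoint cells satisfy
\begin{equation}\label{eq:sep}
d(x_R,x_{R'})\ge\tfrac13\max\{\ell(R),\ell(R')\}\ge\tfrac16(\ell(R)+\ell(R')).
\end{equation}

\begin{definition}
A \emph{partition} of a cell $Q$ is a family $\cN$ of disjoint cells $R\subset Q$ with union $Q$. For $K\ge1$, a \emph{$K$-chart} on $\cN$ is a map $R\mapsto p_R\in\R^k$ such that
\[
d(x_R,x_{R'})\le|p_R-p_{R'}|\le K\ell(T)
\]
whenever $R,R'\in\cN$ and $T$ is a cube containing both.
\end{definition}

\begin{lemma}\label{l:compose}
If $\cN$ has a $K$-chart and each $R\in\cN$ has a partition $\cN_R$ with a $K'$-chart, then $\bigcup_R\cN_R$ has a $26KK'$-chart.
\end{lemma}

\begin{proof}
Translate the chart $p^R$ on $\cN_R$ so that $|p^R|\le K'\ell(R)$, and put $q_S=20K'p_R+p^R_S$ for $S\in\cN_R$. Only pairs $S\in\cN_R$, $S'\in\cN_{R'}$ with $R\ne R'$ need to be checked. With $D=|p_R-p_{R'}|$, inequality \eqref{eq:sep} yields
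\[
d(x_S,x_{S'})\le13D\quad\text{and}\quad14K'D\le|q_S-q_{S'}|\le26K'D.
\]
A cube $T$ that contains $S$ and $S'$ also contains $R$ and $R'$, so $D\le K\ell(T)$.
\end{proof}

\section{A Cantor set with finite square function}\label{s:cantor}

\begin{proof}[Proof of Proposition \ref{p:cantor}]
Since $\nu>k$, we can fix an integer $\lambda\ge2$ such that every ball of radius $r$ in $\Hn$ contains $\lambda^k$ balls of radius $r/\lambda$ at mutual distances at least $2r/\lambda$. Start from a unit ball. To form generation $j\ge1$, keep one such ball inside each ball of generation $j-1$ if $j$ is a power of $\lambda$, and keep $\lambda^k$ of them otherwise. Generation $j$ consists of $N_j\sim\lambda^{jk}j^{-k}$ balls of radius $\lambda^{-j}$. Let $E$ be the limit set. The coefficients vanish on balls that miss $E$, so by \eqref{eq:bounded} the integral is at most $C+C\sum_jN_j\lambda^{-jk}$. This is finite because $k\ge2$.

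Suppose that $E\subset f(\R^k)$ with $f$ Lipschitz. Rescaling the domain, we take $f$ to be $1$-Lipschitz. By Baire's theorem there are a ball $B_0$ of the construction and a ball $D\subset\R^k$ with $E\cap B_0\subset f(D)$. For a ball $B\subset B_0$ of generation $j$, let $U_B$ be the open $\lambda^{-j}$-neighborhood of $D\cap f^{-1}(E\cap B)$, and let $V_j$ be the least of the numbers $|U_B|$ in this generation. The sets $U_B$ of one generation are disjoint. Moreover, $U_B$ contains the $(\lambda^{-j}-\lambda^{-j-1})$-neighborhood of the union of the sets associated to the children of $B$. By the Brunn--Minkowski inequality,
\[
(N_jV_j)^{1/k}\ge(N_{j+1}V_{j+1})^{1/k}+cN_j^{1/k}\lambda^{-j}\ge(N_{j+1}V_{j+1})^{1/k}+c'/j
\]
for all large $j$. This is impossible, since $V_j<\infty$ and $\sum1/j=\infty$.
\end{proof}

\section{Construction of regular parametrizations}\label{s:param}

Condition \eqref{eq:C} enters the construction only through the following decomposition, which is proved in Section \ref{s:corona}.

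\begin{theorem}\label{t:decomp}
Let $X\subset\G$ be a finite set with $\diam X<1$ that satisfies \eqref{eq:C}. For every $\eps\in(0,1)$ there is $K=K(\eps,\delta,C_0,\G)$ such that every cube $Q$ has a partition $\cN$ with a $K$-chart and
\[
\sum_{R\in\cN}\ell(R)^k\le\eps\,\ell(Q)^k.
\]
\end{theorem}

\subsection{Stretching a set of small measure}

\begin{lemma}\label{l:potential}
Let $U\subset\R^k$ be bounded and open with $|U|=|B^k(0,\rho)|>0$. There is a convex function $\psi\in C^{1,1}(\R^k)$ with $|\nabla\psi|\le\rho$ such that $\Delta\psi\le1$ almost everywhere, with equality almost everywhere in $U$.
\end{lemma}

\begin{proof}
The function $\varphi(p)=\rho(k^2\rho^2+|p|^2)^{1/2}$ satisfies $\Delta\varphi\le1$. Let $\mathcal F$ be the class of convex functions $w\le\varphi$ on $\R^k$ for which $w-|p|^2/(2k)$ is subharmonic in $U$. The function in (B), normalized to vanish at $0$, belongs to $\mathcal F$. Indeed, its distributional Laplacian dominates the trace of its Alexandrov Hessian, which is at least $k$ in $U$. Hence $\psi:=\sup\mathcal F$ is finite and convex, and it belongs to $\mathcal F$ by the sub-mean value property. It is $\rho$-Lipschitz because it is convex and $\psi\le\varphi$.

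Using the heat semigroup, define
\[
w:=\sup_{t\ge0}\,(e^{t\Delta}\psi-t).
\]
This function is convex, and $\psi\le w\le\varphi$ because $e^{t\Delta}\varphi\le\varphi+t$. The supremum is attained at each point, since $e^{t\Delta}\psi\le\psi+C\rho\sqrt t$.

Let a $C^2$ function $\chi$ touch $w$ from above at $p\in U$, and let $t$ be optimal at $p$. If $t=0$, then $\chi$ touches $\psi$ from above, so $\Delta\chi(p)\ge1$. If $t>0$, then $\chi$ touches $e^{t\Delta}\psi-t$ from above, and the optimality of $t$ gives
\[
\Delta\chi(p)\ge\Delta e^{t\Delta}\psi(p)=\partial_te^{t\Delta}\psi(p)=1.
\]
By the test function characterization of subharmonicity, $w\in\mathcal F$. Thus $w=\psi$, which means that $e^{t\Delta}\psi-\psi\le t$ for all $t$. Letting $t\to0$, we get $\Delta\psi\le1$ in distributions. Since $D^2\psi\ge0$, the Hessian is bounded, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:stretch}
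Let $D_1,\dots,D_N\subset\R^k$ be disjoint open balls and let $\lambda\ge1$. There is $\Phi:\R^k\to\R^k$ such that $|\Phi(D_i)|\ge\lambda|D_i|$ for all $i$ and, for all $p,q\in\R^k$,
\[
|p-q|\le|\Phi(p)-\Phi(q)|\le2\lambda|p-q|,\qquad|\Phi(p)-p|\le C(k)\Big(\lambda\sum_i|D_i|\Big)^{1/k}.
\]
\end{lemma}

\begin{proof}
For $\psi$ as in Lemma \ref{l:potential}, the map $\mathrm{id}+\nabla\psi$ is a $2$-Lipschitz homeomorphism that does not decrease distances. It moves points by at most $\rho$, and its Jacobian is at least $1+\Delta\psi=2$ almost everywhere in $U$.

Start with $\Phi_0=\mathrm{id}$. Given $\Phi_j$ with $|\Phi_j(D_i)|\ge2^j|D_i|$, choose open sets $U_i\subset\Phi_j(D_i)$ with $|U_i|=2^j|D_i|$. Take $\psi$ for $U=\bigcup U_i$ and put $\Phi_{j+1}=(\mathrm{id}+\nabla\psi)\circ\Phi_j$. Stop at the first $j$ with $2^j\ge\lambda$. The displacements add up to a geometric sum.
\end{proof}

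\subsection{Assembling the charts}

\begin{proposition}\label{p:layout}
For $X$ as in Theorem \ref{t:decomp}, there are $C=C(\delta,C_0,\G)$ and $h:X\to B^k(0,C)$ such that $|h(x)-h(y)|\ge d(x,y)$ on $X$, and every set $h(X\cap B(x,r))$ can be covered by $C$ balls of radius $r$.
\end{proposition}

\begin{proof}
Write $N(S,r)$ for the least number of balls of radius $r$ that cover $S\subset\R^k$. We find constants $M$ and $K'$ for which the following holds.

\smallskip\noindent
\textbf{Claim.} Every cube $Q$ is a disjoint union of at most $M$ sets $G$, called \emph{blocks}, with maps $h_G:G\to B^k(0,\ell(Q))$ that do not decrease distances and satisfy
\begin{equation}\label{eq:blocks}
\sum_GN\big(h_G(G\cap T),\ell(T)\big)\le K'\qquad\text{for every cube }T\subset Q.
\end{equation}

All sufficiently small cubes are singletons, for which the claim is trivial. Assume it for the cubes smaller than $Q$. Let $\cN$ and $p$ be the partition of $Q$ and the $K$-chart from Theorem \ref{t:decomp}, with $\eps$ to be chosen. Since $\eps<1$, all $R\in\cN$ have $\ell(R)\le\ell(Q)/10$. We treat a point $R\in\cN$ as a single block, with $h_R=0$.

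Let $D_R$ be the open ball with center $25p_R$ and radius $\ell(R)$, or the set $\{25p_R\}$ if $\ell(R)=0$. By \eqref{eq:sep},
\begin{equation}\label{eq:gap}
\dist(D_R,D_{R'})\ge d(x_R,x_{R'})+3(\ell(R)+\ell(R')),\qquad R\ne R'.
\end{equation}
Apply Lemma \ref{l:stretch} with $\lambda=6^kM$ to the balls of positive radius. By comparison of volumes, each of the resulting sets $\Phi(D_R)$ contains $M$ points at mutual distances at least $6\ell(R)$. Give each block $G'$ of $R$ one of these points, $q_{G'}$, using different points for different blocks. If $R$ is a point, put $q_R=\Phi(25p_R)$. Define
\[
H:Q\to\R^k,\qquad H=q_{G'}+h_{G'}\ \text{ on }G'.
\]

The map $H$ does not decrease distances. Within one block, this is the induction hypothesis. Different blocks of one cube $R$ have images at distance at least $4\ell(R)\ge\diam R$. For different cells it follows from \eqref{eq:gap}.

All the points $q_{G'}$ lie in a ball of radius $(25K+1+C(k)(M\eps)^{1/k})\ell(Q)$. This ball is covered by at most $C_1(K^k+M\eps)$ balls of radius $\ell(Q)/2$, where $C_1\ge1$ depends only on $k$. We now fix, in this order,
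\[
\eps=\frac1{2C_1},\qquad K=K(\eps,\delta,C_0,\G),\qquad M=\lceil2C_1K^k\rceil .
\]
Then at most $M$ covering balls are needed. Assign each $G'$ to one covering ball that contains $q_{G'}$. The union of the blocks assigned to $B^k(c,\ell(Q)/2)$ is a block $G$ of $Q$, and we put $h_G=H|_G-c$. This map takes values in $B^k(0,\ell(Q))$.

If $T\subset R$ for a cube $R\in\cN$, then \eqref{eq:blocks} is inherited from $R$, because the blocks of $R$ have only been translated and merged. Any other cube $T\subset Q$ is a union of cells of $\cN$ smaller than $T$, so
\[
\diam H(T)\le\big(2\lambda(25K+2)+2\big)\ell(T).
\]
Hence $N(H(T),\ell(T))\le K_1$ for some $K_1=K_1(k,K,M)$, and \eqref{eq:blocks} holds with $K'=MK_1$. The claim follows.

\smallskip
Let $G_1,G_2,\dots$ be the blocks of the cube $X$ of size $1$, and put $h=h_{G_i}+6ie_1$ on $G_i$. This map does not decrease distances. A ball of radius $r\le1$ meets boundedly many cubes with $r/10<\ell(T)\le r$, so \eqref{eq:blocks} gives the covering property. For $r>1$ we use $T=X$.
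\end{proof}

\subsection{Deduction of the main results}

\begin{proof}[Proof of the sufficiency of \eqref{eq:C} in Theorem \ref{t:carnot}]
First let $E$ be compact with $\diam E<1$. Choose increasing finite sets $X^i\subset E$ with dense union, and take maps $h_i$ from Proposition \ref{p:layout}. A subsequence of the sets $\{(h_i(x),x):x\in X^i\}$ converges in the Hausdorff distance to a compact set $\Gamma\subset B^k(0,C)\times E$. This set projects onto $E$, and $d(x,x')\le|p-p'|$ for $(p,x),(p',x')\in\Gamma$. So $\Gamma$ is the graph of a $1$-Lipschitz map $f$ from a compact subset of $B^k(0,C)$ onto $E$. Each point of $f^{-1}(B(x,r))$ is a limit of points of $h_i(X^i\cap B(x,2r))$, and therefore $f$ is regular.

For a general closed set $E$, fix $x_0\in E$ and let $E_j=\{x\in E:2^{j-1}\le d(x,x_0)\le2^j\}$ for $j\in\mathbb Z$. By rescaling, we obtain uniformly regular $1$-Lipschitz surjections $f_j:A_j\to E_j$, where $A_j\subset B^k(10C2^je_1,C2^j)$ is compact and $C\ge1$. On the closed set $A=\{0\}\cup\bigcup_jA_j$, define $f(0)=x_0$ and $f|_{A_j}=f_j$. This map is $1$-Lipschitz, since $\dist(A_i,A_j)\ge3\cdot2^j$ for $i<j$. Given a ball $B(x,r)$, the sets $A_j$ with $2^j\le8r$ lie in $B^k(0,88Cr)$, and at most two sets $E_j$ with $2^j>8r$ meet $B(x,r)$. Hence $f$ is regular.
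\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:regular}, assuming Theorems \ref{t:carnot} and \ref{t:ext}]
If $E$ satisfies \eqref{eq:C}, we parametrize it by Theorem \ref{t:carnot} and extend the map by Theorem \ref{t:ext}. Conversely, regular maps are proper, so a regular surface is closed. It satisfies \eqref{eq:C} by Theorem \ref{t:carnot}, and so do its closed subsets. The corollary follows from Theorem \ref{t:main} and Lemma \ref{l:compare}.
\end{proof}

\section{Proof of the decomposition theorem}\label{s:corona}

We prove Theorem \ref{t:decomp}. In this section, implicit constants may depend on $\delta$ and $C_0$.

\subsection{A discrete Carleson condition}
Let $\Lambda=26\sqrt k/\delta$. For a cube $T$, put $b(T)=b_X(x_T,\Lambda\ell(T))$ and choose a plane $W_T$ with
\begin{equation}\label{eq:WT}
\cP\big(\pi(X\cap B(x_T,\Lambda\ell(T))),W_T\big)\le2(\Lambda\ell(T))^{k+1}b(T).
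\end{equation}
When $b(T)=0$, this is possible by \eqref{eq:sup} and compactness.

A \emph{test pair} for $T$ is a pair $(y,y')\in T\times X$ with $\ell(T)/30\le d(y,y')\le4\ell(T)$. We call $T$ \emph{vertical} if some test pair satisfies $|\pi(y)-\pi(y')|\le\delta d(y,y')$. Put $a(T)=b(T)^2+1$ if $T$ is vertical, and $a(T)=b(T)^2$ otherwise. Then
\begin{equation}\label{eq:discrete}
\sum_{T\subset Q}a(T)\ell(T)^k\lesssim\ell(Q)^k\qquad\text{for every cube }Q.
\end{equation}
Indeed, $b(T)\lesssim b_X$ on $B(x_T,\ell(T))\times[2\Lambda\ell(T),4\Lambda\ell(T)]$. If $(y,y')$ makes $T$ vertical and $s=d(y,y')$, then $v_{X,\delta}=1$ on $B(y,s)\times[2s,4s]$. These regions have bounded overlap, and each has measure $\sim\ell(T)^k$ with respect to $r^{k-\nu-1}dx\,dr$. So \eqref{eq:discrete} follows from \eqref{eq:C}.

\subsection{Building the trees}
Fix a cube $Q$. Choose orthonormal affine coordinates on $\R^m$ in which $W_Q=\R^k\times\{0\}$, and write $\pi=(P,P^\perp)$. A cube $T\subset Q$ is \emph{steep} if it is not vertical and has a test pair with
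\[
|P^\perp(y)-P^\perp(y')|>|P(y)-P(y')|.
\]
For such a pair, the left side is at least $\delta\ell(T)/60$. Consequently, if $T$ is steep and $W$ is the graph of an affine map $\alpha:\R^k\to\R^{m-k}$ with $|\nabla\alpha|\le1/2$, then
\begin{equation}\label{eq:steep}
\dist(\pi(x),W)\gtrsim\ell(T)\qquad\text{for some }x\in X\cap B(x_T,6\ell(T)).
\end{equation}

Let $\cM(Q)$ be the family of maximal cubes $T\subset Q$ that are vertical or steep. The \emph{tree} $\cS(Q)$ consists of the cubes $T\subset Q$ that are not proper descendants of a member of $\cM(Q)$. We define a partition $\cN(Q)$ of $Q$ as follows. If $Q\in\cM(Q)$, it consists of the children of $Q$. Otherwise it consists of $\cM(Q)$ and the points of $Q$ that $\cM(Q)$ does not cover.

\begin{lemma}\label{l:graph}
The partition $\cN(Q)$ has a $C$-chart with $C\lesssim1$, and $\sum_{R\in\cN(Q)}\ell(R)^k\lesssim\ell(Q)^k$. If $Q\notin\cM(Q)$, then the points $(p_R,w_R):=\pi(x_R)$, $R\in\cN(Q)$, satisfy
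\begin{equation}\label{eq:graph}
|w_R-w_{R'}|\le|p_R-p_{R'}|,\qquad\tfrac\delta2\,d(x_R,x_{R'})\le|p_R-p_{R'}|\le d(x_R,x_{R'}),
\end{equation}
and for $S\subset\R^k$ and $t>0$ we have
\begin{equation}\label{eq:frostman}
\sum_{R\in\cN(Q):\ p_R\in S,\ \ell(R)\le t}\ell(R)^k\lesssim|\{p:\dist(p,S)\le t\}|.
\end{equation}
\end{lemma}

\begin{proof}
If $Q\in\cM(Q)$, we place the boundedly many children on a line, at spacing $4\ell(Q)$. Suppose that $Q\notin\cM(Q)$ and $R\ne R'$. Let $T\subset Q$ be the smallest cube that contains $R$ and satisfies $\ell(T)>\ell(R)$ and $4\ell(T)\ge d(x_R,x_{R'})$. By minimality and \eqref{eq:sep}, the pair $(x_R,x_{R'})$ is a test pair for $T$. Since $T$ is neither vertical nor steep, \eqref{eq:graph} follows. Hence $R\mapsto2p_R/\delta$ is an $(8/\delta)$-chart. By \eqref{eq:sep}, the balls $B^k(p_R,\delta\ell(R)/13)$ are disjoint, which proves the remaining assertions.
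\end{proof}

\subsection{Packing the stopped cubes}

\begin{lemma}\label{l:key}
There is $\eta=\eta(\delta,\G)\in(0,1)$ such that
\[
\sum_{T\in\cS(Q)}a(T)\ell(T)^k\le\eta\,\ell(Q)^k\quad\Longrightarrow\quad\sum_{R\in\cN(Q)}\ell(R)^k\le\tfrac12\ell(Q)^k.
\]
\end{lemma}

\begin{proof}
Normalize $\ell(Q)=1$. We choose small constants $\tau$, $\kappa$, $\eta$, in this order. The cube $Q$ is not vertical, and the vertical members of $\cM(Q)$ contribute at most $\eta$ to the sum. By \eqref{eq:steep} for $W_Q$, together with \eqref{eq:sup} and \eqref{eq:WT}, every steep cube satisfies $\ell(T)^{k+1}\lesssim b(Q)\le\eta^{1/2}$. We may therefore assume that all steep cubes have size at most $\kappa$. In particular $Q\notin\cM(Q)$.

Let $\cR$ be the family of steep members of $\cM(Q)$. By the \emph{mass} of a subfamily we mean the sum of $\ell(R)^k$ over it. It remains to bound the mass of $\cR$.

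\medskip\noindent
\emph{Step 1: Regions of low density.}
Let $\cI_j$ be the family of dyadic cubes in $\R^k$ of side $2^{-j}$. Only $j\ge0$ is used. For such a cube $I$, put
\[
\cR(I)=\{R\in\cR:p_R\in I,\ \ell(R)\le\kappa\ell(I)\},
\]
and call $I$ \emph{heavy} if the mass of $\cR(I)$ exceeds $\tau|I|$. There are finitely many heavy cubes. Let $\cR_0$ be the union of the families $\cR(I)$ over the cubes $I$ that are not heavy. It suffices to take the maximal such cubes, and all $p_R$ lie in a ball of radius $2$. So the mass of $\cR_0$ is at most $C(k)\tau$. We fix $\tau$ so that this is at most $1/4$.

We claim that, for $\kappa$ small, every heavy cube $I$ and every affine function $\alpha:\R^k\to\R$ satisfy
\begin{equation}\label{eq:norm}
\sup_I|\alpha|\le\frac2{\kappa\tau|I|}\sum_{R\in\cR(I)}\ell(R)^k|\alpha(p_R)|.
\end{equation}
Suppose that $\sup_I|\alpha|=1$. For $\kappa\le1/2$, the set $\{p\in I:|\alpha(p)|\le\kappa\}$ lies in a slab of width $\lesssim\kappa\ell(I)$. By \eqref{eq:frostman}, the cubes $R\in\cR(I)$ with $p_R$ in this set have mass $\lesssim\kappa|I|$. We fix $\kappa$ so that this mass is at most $\tau|I|/2$. The other cubes then give \eqref{eq:norm}. From now on, implicit constants may depend on $\tau$ and $\kappa$, but not on $\eta$.

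\medskip\noindent
\emph{Step 2: Transferring the coefficients to $\R^k$.}
Put
\[
\cR^*(I)=\{R\in\cR:p_R\in9I,\ \ell(R)\le\ell(I)\},
\]
and consider in this step only the cubes $I$ with $\cR^*(I)\ne\emptyset$. Choose a cube $T_I\in\cS(Q)$ that contains a member of $\cR^*(I)$ and has $\ell(I)\le\ell(T_I)<10\ell(I)$. By \eqref{eq:graph} and the choice of $\Lambda$,
\begin{equation}\label{eq:inside}
B(x_R,6\ell(R))\subset B(x_{T_I},\Lambda\ell(T_I)),\qquad R\in\cR^*(I).
\end{equation}
Write $W_I=W_{T_I}$ and $b_I=b(T_I)$. Since $\dist(P(x_{T_I}),I)\lesssim\ell(I)$, each cube occurs as $T_I$ boundedly often. Thus
\begin{equation}\label{eq:bI}
\sum_Ib_I^2|I|\lesssim\eta.
\end{equation}
Define
\[
\gamma_I=\ell(I)^{-k-1}\sum_{R\in\cR^*(I)}\ell(R)^k\dist(\pi(x_R),W_I),\qquad e_I=\ell(I)^{-k-1}\sum_{R\in\cR^*(I)}\ell(R)^{k+1}.
\]
By \eqref{eq:frostman} we have $e_I\lesssim1$, and changing the order of summation gives $\sum_Ie_I|I|\lesssim\sum_R\ell(R)^k\lesssim1$.

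Fix $I$ and $s\in(0,1)$, and put $t_R=\dist(\pi(x_R),W_I)$. The cubes with $t_R\le s\ell(R)$ contribute at most $se_I$ to $\gamma_I$. From the balls $B^m(\pi(x_R),t_R/2)$ of the other cubes, select a disjoint subfamily $B^m(z_i,t_i/2)$ greedily, in order of decreasing radius. Each of these other cubes $R$ has an index $i$ with $t_R\le t_i$ and $|\pi(x_R)-z_i|\le t_i$, and then $\ell(R)\le t_i/s$. By \eqref{eq:frostman}, the cubes with a given index have mass $\lesssim(t_i/s)^k$. Using \eqref{eq:inside} and \eqref{eq:WT}, we get
\[
\gamma_I\lesssim se_I+s^{-k}\ell(I)^{-k-1}\sum_it_i^{k+1}\lesssim se_I+s^{-k}b_I.
\]
The choice $s=\eta^{1/(2k+2)}$ yields
\begin{equation}\label{eq:gamma}
\sum_I\gamma_I^2|I|\lesssim\eta',\qquad\text{where }\eta':=\eta^{1/(k+1)}.
\end{equation}

\medskip\noindent
\emph{Step 3: Affine approximations.}
Call $I$ \emph{relevant} if $9I$ contains a heavy cube $H$ of side $\ell(I)$ or $\ell(I)/2$. In that case $\cR(H)\subset\cR^*(I)$; fix $R_0\in\cR(H)$. Let $(\mathbf n,\mathbf n')\in\R^k\times\R^{m-k}$ be any unit normal to $W_I$, so that $\mathbf n\cdot p+\mathbf n'\cdot w$ equals a constant $c$ on $W_I$. Apply \eqref{eq:norm} on $H$ to the function $p\mapsto\mathbf n\cdot p+\mathbf n'\cdot w_{R_0}-c$. Since $|w_R-w_{R_0}|\lesssim\ell(I)$ for $R\in\cR^*(I)$, we obtain
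\[
|\mathbf n|\lesssim\gamma_I+|\mathbf n'|.
\]
Hence there is $\gamma_*\gtrsim1$ such that, if $\gamma_I\le\gamma_*$, every unit normal has $|\mathbf n'|\gtrsim1$. Then $W_I$ is the graph of an affine map $\alpha_I$ with $|\nabla\alpha_I|\lesssim1$. If $\gamma_I>\gamma_*$, we let $\alpha_I$ be the constant $w_{R_0}$. In both cases,
\begin{equation}\label{eq:fit}
\sum_{R\in\cR^*(I)}\ell(R)^k|w_R-\alpha_I(p_R)|\lesssim\gamma_I\ell(I)^{k+1}.
\end{equation}
For cubes that are not relevant, put $\alpha_I=0$. A relevant cube $I\in\cI_0$ has $W_I=W_Q$, and $\gamma_I\le\gamma_*$ by \eqref{eq:gamma} if $\eta$ is small. So $\alpha_I=0$ for all $I\in\cI_0$.

Call $I\in\cI_j$ \emph{active} if $3I$ contains a heavy cube $H\in\cI_j$. Its \emph{neighbors} are the cubes $I'$ of generation $j$ or $j-1$ with $3I'\cap3I\ne\emptyset$, including $I$ itself. They satisfy $H\subset9I'$, so they are relevant. Let $\tilde\gamma_I$ be the sum of $\gamma_{I'}$ over the neighbors. Applying \eqref{eq:norm} on $H$ to the components of $\alpha_I-\alpha_{I'}$, and using \eqref{eq:fit} and \eqref{eq:gamma}, we find
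\begin{equation}\label{eq:coherent}
\sup_{3I}|\alpha_I-\alpha_{I'}|\lesssim\tilde\gamma_I\ell(I)\ \text{ for all neighbors }I',\qquad\sum_{I\text{ active}}\tilde\gamma_I^2|I|\lesssim\eta'.
\end{equation}

\medskip\noindent
\emph{Step 4: A maximal estimate for the slopes.}
For each $j$, take a smooth partition of unity $\{\phi_I\}_{I\in\cI_j}$ with $\phi_I$ supported in $2I$ and $|\nabla^l\phi_I|\lesssim2^{jl}$ for $l\le2$. Put
\[
g_j=\sum_{I\in\cI_j}\phi_I\alpha_I,\qquad u_j=\sum_{I\in\cI_j\text{ active}}\phi_I(\alpha_I-g_{j-1}),\qquad s_j^2=\sum_{I\in\cI_j\text{ active}}\tilde\gamma_I^2|I|,
\]
where $u_j$ is defined for $j\ge1$. Then $g_0=0$, and \eqref{eq:coherent} gives
\[
\|\nabla^lu_j\|_2\lesssim2^{j(l-1)}s_j,\qquad l=0,1,2.
\]
Integration by parts yields $|\langle\nabla u_i,\nabla u_j\rangle|\lesssim2^{-|i-j|}s_is_j$. So the finite sum $U=\sum_i\nabla u_i$ satisfies $\|U\|_2^2\lesssim\sum s_i^2\lesssim\eta'$.

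Let $\rho_j$ be a standard mollifier at scale $2^{-j}$. We have $\|\nabla u_i-\rho_j*\nabla u_i\|_2\lesssim2^{i-j}s_i$ for $i\le j$, and $\|\rho_j*\nabla u_i\|_2\lesssim2^{j-i}s_i$ for $i>j$. Therefore
\[
\sum_j\Big\|\sum_{i\le j}\nabla u_i-\rho_j*U\Big\|_2^2\lesssim\eta'.
\]
By the Hardy--Littlewood maximal theorem, $U^*:=\sup_j|\sum_{i\le j}\nabla u_i|$ satisfies
\begin{equation}\label{eq:max}
\|U^*\|_2^2\lesssim\eta'.
\end{equation}

\medskip\noindent
\emph{Step 5: The remaining steep cubes.}
Let $R\in\cR\setminus\cR_0$, and let $I=I(R)\in\cI_j$ be the smallest dyadic cube with $R\in\cR(I)$. It exists because $\ell(R)\le\kappa$, and $\ell(I)\sim\ell(R)$. Since $R\notin\cR_0$, the cube $I$ and all its ancestors are heavy. For $1\le i\le j$, every $I'\in\cI_i$ whose function $\phi_{I'}$ does not vanish on $I$ is therefore active. On $I$ we thus have $u_i=g_i-g_{i-1}$, and so $g_j=\sum_{i\le j}u_i$. By \eqref{eq:coherent}, also $|\nabla g_j-\nabla\alpha_I|\lesssim\tilde\gamma_I$ on $I$. Hence
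\[
|\nabla\alpha_I|\le\inf_IU^*+C\tilde\gamma_I.
\]

Suppose that $\inf_IU^*\le1/4$ and that $\tilde\gamma_I$ is below a small constant. Then $W_I$ is the graph of $\alpha_I$ and $|\nabla\alpha_I|\le1/2$. Since $R$ is steep, \eqref{eq:steep}, \eqref{eq:inside}, \eqref{eq:sup}, and \eqref{eq:WT} imply $b_I\gtrsim1$. So every cube $I(R)$ satisfies at least one of
\[
U^*>1/4\text{ on }I,\qquad\tilde\gamma_I\gtrsim1,\qquad b_I\gtrsim1.
\]
By \eqref{eq:max}, \eqref{eq:coherent}, and \eqref{eq:bI}, the union of these cubes has measure $\lesssim\eta'$. Applying \eqref{eq:frostman} to the maximal ones, we see that $\cR\setminus\cR_0$ has mass $\lesssim\eta'$. Altogether,
\[
\sum_{R\in\cN(Q)}\ell(R)^k\le\eta+\tfrac14+C\eta',
\]
which is at most $1/2$ when $\eta$ is small.
\end{proof}

\subsection{Iterating the trees}

\begin{proof}[Proof of Theorem \ref{t:decomp}]
By Lemmas \ref{l:graph} and \ref{l:key}, every cube $R$ satisfies
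\begin{equation}\label{eq:rec}
\sum_{S\in\cN(R)}\ell(S)^k\le\tfrac12\ell(R)^k+C\sum_{T\in\cS(R)}a(T)\ell(T)^k.
\end{equation}
Let $\cN_0=\{Q\}$, and obtain $\cN_{i+1}$ from $\cN_i$ by replacing every cube $R$ with $\cN(R)$ and keeping the points. Put $\mu_i=\sum_{R\in\cN_i}\ell(R)^k$. A cube belongs to at most two of the trees $\cS(R)$ that arise. Summing \eqref{eq:rec} and using \eqref{eq:discrete}, we get $\sum_i\mu_i\lesssim\ell(Q)^k$. Hence $\mu_i\le\eps\ell(Q)^k$ for some $i\lesssim1/\eps$. By Lemmas \ref{l:graph} and \ref{l:compose}, the partition $\cN_i$ has a $C^i$-chart.
\end{proof}

\section{Necessity of the Carleson condition}\label{s:nec}

We complete the proof of Theorem \ref{t:carnot}. Let $f:A\to\G$ be $L$-regular, with $L\ge1$, and let $E=f(A)$. Implicit constants may depend on $L$. By Kirszbraun's theorem, $\pi\circ f$ has an $L$-Lipschitz extension $g:\R^k\to\R^m$. For a small $\theta=\theta(L,\G)$ with $1/\theta\in\mathbb N$, to be fixed in Lemma \ref{l:nondeg}, put
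\[
L_1=3L\sqrt k,\qquad\eps=\frac\theta{100L},\qquad\lambda=\frac{8L_1}\theta,\qquad\delta=\frac\theta{2L}.
\]
We consider the dyadic cubes $I\subset\R^k$, of all sizes, that meet $A$. For each of them choose $q_I\in I\cap A$, and set
\[
B_I=B(f(q_I),L_1\ell(I)),\qquad D_I=B^k(q_I,\lambda\ell(I)).
\]
Let $\alpha_I$ be an affine map that minimizes $\Omega(I):=\ell(I)^{-k-1}\int_{D_I}|g-\alpha_I|$.

\subsection{Good cubes}
Call $I$ \emph{good} if $|g-\alpha_I|\le\eps\ell(I)$ on $D_I$ and $\dist(\cdot,A)\le\eps\ell(I)$ on $B^k(q_I,\ell(I))$. Otherwise $I$ is \emph{bad}.

If the first requirement fails, then $\Omega(I)\gtrsim1$, because $\Omega(I)\le1$ forces $g-\alpha_I$ to be $C$-Lipschitz. If the second fails, then $5I$ contains a ball of radius $\eps\ell(I)/2$ on which $\dist(\cdot,A)\sim\ell(I)$, and these balls have bounded overlap. Together with (D), this gives
\begin{equation}\label{eq:bad}
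\sum_{I\subset I_0}\Omega(I)^2|I|+\sum_{I\subset I_0\text{ bad}}|I|\lesssim|I_0|.
\end{equation}

\begin{lemma}\label{l:nondeg}
If $\theta$ is small enough and $I$ is good, then $|\nabla\alpha_I\,e|\ge\theta$ for all unit vectors $e$. Consequently,
\begin{equation}\label{eq:lower}
|g(p)-g(q)|\ge\theta|p-q|-2\eps\ell(I),\qquad p,q\in D_I.
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\theta$. Normalize $\ell(I)=1$ and suppose that $|\nabla\alpha_I\,e|<\theta$. For $0\le j\le1/\theta$, choose $q_j\in A$ within $\eps$ of $q_I+j\theta e$, with $q_0=q_I$. Then $d(f(q_{j-1}),f(q_j))\le2L\theta$ and $|g(q_j)-g(q_0)|\le2\theta$. By Lemma \ref{l:chain}, all the points $f(q_j)$ lie in a ball of radius $C\sqrt\theta$. So the points $q_j$ are covered by $L$ balls of that radius. Each of these contains $\lesssim\theta^{-1/2}$ of the points, whence $\theta^{-1}\lesssim\theta^{-1/2}$. This is false for small $\theta$.
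\end{proof}

\subsection{Comparing the sheets}
Fix a dyadic cube $I_0$ that meets $A$. For $I\subset I_0$, let $\hat I$ be the smallest dyadic cube containing $I$ that is bad or equal to $I_0$. For $H=\hat I$, define
\[
\rho_H(p)=\inf_{q\in A}\big\{d\big(f(q),f(A\cap\overline H)\big)+L|p-q|\big\},\qquad p\in\R^k.
\]
This function is nonnegative and $L$-Lipschitz, and it equals $d(f(p),f(A\cap\overline H))$ for $p\in A$.

\begin{lemma}\label{l:local}
For every $p\in f^{-1}(B_I)$ there is $p'\in A\cap B^k(q_I,\lambda\ell(I)/2)$ with $d(f(p),f(p'))=\rho_{\hat I}(p)\le L_1\ell(I)$.
\end{lemma}

\begin{proof}
Let $H=\hat I$, and let $p'\in A\cap\overline H$ realize $\rho_H(p)$. Since $q_I$ is a competitor, we have $\rho_H(p)\le L_1\ell(I)$ and $d(f(p'),f(q_I))\le2L_1\ell(I)$. If $|p'-q_I|<2\sqrt k\ell(I)$, we are done. Otherwise take the dyadic cube $I'\supset I$ with
\[
2\sqrt k\,\ell(I')\le|p'-q_I|<4\sqrt k\,\ell(I').
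\]
Then $I'\subsetneq H$, so $I'$ is good, and $p',q_I\in D_{I'}$. Now \eqref{eq:lower} gives $\frac\theta2|p'-q_I|\le2L_1\ell(I)$.
\end{proof}

Let $U_I$ be the $L_1\ell(I)$-neighborhood of $f^{-1}(B_I)$, and put
\[
e(I)=\ell(I)^{-k-1}\int_{U_I}\rho_{\hat I}.
\]
By regularity, $|U_I|\lesssim|I|$. Also $\rho_{\hat I}\lesssim\ell(I)$ on $U_I$, so $e(I)\lesssim1$. A given point $p$ lies in $U_I$ for boundedly many cubes of each side length $\ell$, because the corresponding points $f(q_I)$ lie in one ball of radius $C\ell$. Only side lengths $\ell(I)\gtrsim\rho_{\hat I}(p)$ occur. For each $H$ we obtain
\[
\sum_{I:\,\hat I=H}e(I)|I|=\int\sum_{I:\,\hat I=H,\ p\in U_I}\frac{\rho_H(p)}{\ell(I)}\,dp\lesssim\Big|\bigcup_{I\subset H}U_I\Big|\lesssim|H|,
\]
where the last step uses regularity once more. By \eqref{eq:bad},
\begin{equation}\label{eq:e}
\sum_{I\subset I_0}e(I)|I|\lesssim|I_0|.
\end{equation}

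\subsection{Estimating the coefficients}
Fix a ball $B(x_0,r_0)$. Cover $f^{-1}(B(x_0,2r_0))$ by boundedly many dyadic cubes $I_0$ with $2r_0\le\ell(I_0)<4r_0$. Suppose that $x\in B(x_0,r_0)$, $r\le r_0$, and $B(x,r)$ meets $E$. Then there is a cube $I$, inside one of the $I_0$, that meets $f^{-1}(B(x,r))$ and has $r\le\ell(I)<2r$. It satisfies $B(x,r)\subset B_I$. The pairs $(x,r)$ associated to a given $I$ lie in $B_I\times(\ell(I)/2,\ell(I)]$, which has measure $\lesssim|I|$ with respect to $r^{k-\nu-1}dx\,dr$. In view of \eqref{eq:bounded}, \eqref{eq:bad}, and \eqref{eq:e}, condition \eqref{eq:C} follows from the next lemma.

\begin{lemma}
If $I$ is good, then $b_E(x,r)^2+v_{E,\delta}(x,r)\lesssim\Omega(I)^2+e(I)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_{\hat I}$ and $\ell=\ell(I)$. By Lemma \ref{l:nondeg}, $W=\alpha_I(\R^k)$ is a $k$-plane. Take an admissible family $z_i=g(p_i)$, with $p_i\in f^{-1}(B(x,r))$. Then $t_i=\dist(z_i,W)\le2L_1\ell$. Let $p_i'$ be given by Lemma \ref{l:local}, and put
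\[
V_i=\begin{cases}B^k(p_i,t_i/(20L))&\text{if }\rho(p_i)\ge t_i/10,\\ B^k(p_i',t_i/(20L))&\text{otherwise.}\end{cases}
\]
In both cases $g(V_i)\subset B^m(z_i,t_i/2)$, so the balls $V_i$ are disjoint. In the first case, $V_i\subset U_I$ and $\rho\ge t_i/20$ on $V_i$. In the second, $V_i\subset D_I$ and $|g-\alpha_I|\ge t_i/2$ on $V_i$. Hence $\sum t_i^{k+1}\lesssim(e(I)+\Omega(I))\ell^{k+1}$. Since $e(I)\lesssim1$, this gives the bound for $b_E^2$.

If $\rho(p)>\eps\ell$ for some $p\in f^{-1}(B_I)$, then $e(I)\gtrsim1$, and the bound for $v_{E,\delta}$ is trivial. Otherwise, let $y_1,y_2\in E\cap B(x,r)$ satisfy $s:=d(y_1,y_2)\ge r/4\ge\ell/8$. Lemma \ref{l:local} provides points $p_1',p_2'\in A\cap D_I$ with $d(y_i,f(p_i'))\le\eps\ell$. By \eqref{eq:lower},
\[
|\pi(y_1)-\pi(y_2)|\ge\theta|p_1'-p_2'|-4\eps\ell\ge\frac\theta L(s-2\eps\ell)-4\eps\ell\ge\Big(\frac\theta L-48\eps\Big)s>\delta s.
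\]
Thus $v_{E,\delta}(x,r)=0$.
\end{proof}

\section{Extension of regular maps}\label{s:ext}

We prove Theorem \ref{t:ext}. Constants depend only on $L$ and $n$. Assume that $A\ne\R^k$, and let $E=f(A)$. Since $f$ is regular,
\begin{equation}\label{eq:cover}
E\cap B(a,r)\text{ is covered by }\lesssim s^{-k}\text{ balls of radius }sr,\qquad0<s\le1.
\end{equation}
For $p\in\R^k$, let $r(p)=\dist(p,A)$ and let $p^*$ be a nearest point of $A$. Triangulate $\R^k\setminus A$ as in (T). Each vertex belongs to boundedly many simplices, and $r(p)\sim\diam\sigma$ on every simplex $\sigma$ of positive dimension. We set $F=f$ on $A$ and define $F$ on the simplices in order of increasing dimension.

\subsection{Step 1: The vertices}
Enumerate the vertices. For each vertex $q$ in turn, choose $F(q)\in B(f(q^*),r(q))$ with two properties:
\begin{enumerate}
\item $d(F(q),E)\ge c\,r(q)$;
\item whenever $q_1,\dots,q_j$ are earlier vertices that span a simplex together with $q$, the point $\xi(F(q))$ is at distance at least $c\,r(q)$ from the affine span of $\xi(F(q_1)),\dots,\xi(F(q_j))$.
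\end{enumerate}
By \eqref{eq:cover}, the first requirement excludes a fraction $\lesssim c^{2n+2-k}$ of the ball. The second involves boundedly many affine subspaces of $\R^n$, each of dimension at most $k-1<n$, and so excludes a fraction $\lesssim c$. The choice is therefore possible for a small constant $c$.

Let $g:\R^k\setminus A\to\R^n$ be the map that is affine on each simplex and equals $\xi\circ F$ at the vertices. The image of a $j$-simplex $\sigma$ has diameter $\lesssim\diam\sigma$ and, by (2), $j$-dimensional volume $\gtrsim(\diam\sigma)^j$. So $g$ is uniformly bi-Lipschitz on each simplex.

\subsection{Step 2: The simplices}
We extend $F$ so that
\begin{equation}\label{eq:skeleton}
\xi\circ F=g,\qquad\Lip(F|_\sigma)\lesssim1\text{ for each simplex }\sigma,\qquad d(F(p),E)\gtrsim r(p).
\end{equation}
The constants may deteriorate at each of the $k$ stages. Suppose that \eqref{eq:skeleton} holds on the $(j-1)$-skeleton, and let $\sigma$ be a $j$-simplex. After rescaling the domain and the target, $\diam\sigma=1$.

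The map $F|_{\partial\sigma}$ is $C$-Lipschitz. For $j=1$ this follows from Step 1, and for $j\ge2$ from the quasiconvexity of $\partial\sigma$. Since $g|_\sigma$ is bi-Lipschitz, (W) gives a function $\phi$ with $\Lip(\nabla\phi)\lesssim1$ and $F=J\phi\circ g$ on $\partial\sigma$. It remains to perturb $\phi$ so as to avoid $E$.

Let $\phi'$ be any function that agrees with $\phi$ near $g(\partial\sigma)$ and has $\Lip(\nabla\phi')\le\Lip(\nabla\phi)+1$. Then $J\phi'$ is $C$-Lipschitz. By \eqref{eq:skeleton}, there is $\lambda\in(0,1)$ with $\lambda\gtrsim1$, independent of $\phi'$, such that
\begin{equation}\label{eq:collar}
d(J\phi'(\xi),E)\gtrsim1\qquad\text{whenever }\dist(\xi,g(\partial\sigma))\le\lambda.
\end{equation}
Let $S=\{\xi\in g(\sigma):\dist(\xi,g(\partial\sigma))\ge\lambda\}$. Take a smooth function $\chi$ with $\|\chi\|_{C^2}\lesssim1$ that equals $1$ near $S$ and is supported in the $\lambda/2$-neighborhood of $S$. Fix $\xi_0\in g(\sigma)$ and consider the affine functions
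\[
\alpha(\xi)=\alpha_0+\alpha_1\cdot(\xi-\xi_0),\qquad(\alpha_0,\alpha_1)\in B^{n+1}(0,\lambda').
\]
Here $\lambda'\gtrsim1$ is chosen so small that $\lambda'\le1$ and $\Lip(\nabla(\chi\alpha))\le1$.

We claim that some such $\alpha$ satisfies
\begin{equation}\label{eq:avoid}
d(J(\phi+\alpha)(\xi),E)\ge s\qquad\text{for all }\xi\in g(\sigma),
\end{equation}
with a small constant $s\gtrsim1$. The maps $J(\phi+\alpha)$ are $C$-Lipschitz and send $g(\sigma)$ into one ball $B(a,C)$. By \eqref{eq:cover}, the set $E\cap B(a,C+1)$ is covered by $\lesssim s^{-k}$ balls $B(a_i,s)$. Let $(\xi_i,\zeta_i,u_i)$ be the coordinates of $a_i$. If \eqref{eq:avoid} fails at $\xi$, then $d(J(\phi+\alpha)(\xi),a_i)\le2s$ for some $i$. In that case $|\xi-\xi_i|\le2s$, so $d(J(\phi+\alpha)(\xi_i),a_i)\lesssim s$. By \eqref{eq:jet},
\[
|\nabla\phi(\xi_i)+\alpha_1-\zeta_i|\lesssim s,\qquad|\phi(\xi_i)+\alpha_0+\alpha_1\cdot(\xi_i-\xi_0)-u_i|\lesssim s^2.
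\]
For each $i$, these inequalities confine $(\alpha_0,\alpha_1)$ to a set of measure $\lesssim s^{n+2}$. The excluded parameters thus have total measure $\lesssim s^{n+2-k}\le s^2$. For small $s$ this is less than $|B^{n+1}(0,\lambda')|$, which proves the claim.

Define $F=J(\phi+\chi\alpha)\circ g$ on $\sigma$. This agrees with the previous definition on $\partial\sigma$. By \eqref{eq:collar} and \eqref{eq:avoid}, it satisfies \eqref{eq:skeleton}.

\subsection{Step 3: Regularity of the extension}
The choice of the vertex values and \eqref{eq:skeleton} give
\begin{equation}\label{eq:height}
r(p)\lesssim d(F(p),E)\le d(F(p),f(p^*))\lesssim r(p),\qquad p\in\R^k.
\end{equation}
In particular, $d(F(p),f(q))\lesssim|p-q|$ for $q\in A$. So $d(F(p),F(p'))\lesssim|p-p'|$ if the segment $[p,p']$ meets $A$. If it does not, we sum the Lipschitz bounds over the simplices along the segment. Hence $F$ is Lipschitz. Since $\xi\circ F=g$, it is also uniformly bi-Lipschitz on each simplex.

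Finally, let $Y=F^{-1}(B(a,s))$ and $D=d(a,E)$. For $p\in Y$, \eqref{eq:height} shows that $|p-p^*|\lesssim D+s$ and $d(f(p^*),a)\lesssim D+s$. As $f$ is regular, $Y$ is covered by boundedly many balls of radius $D+s$. This suffices if $D\le2s$. If $D>2s$, then \eqref{eq:height} gives $r(p)\sim D$ on $Y$, so $Y$ is contained in boundedly many simplices. Its part in each of them has diameter $\lesssim s$. In both cases $Y$ is covered by boundedly many balls of radius $s$, and Theorem \ref{t:ext} is proved. \qed

\begin{thebibliography}{FFP}

\bibitem[ACP]{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., 2005.

\bibitem[AS]{AS} J. Azzam, R. Schul, \emph{An analyst's traveling salesman theorem for sets of dimension larger than one}, Math. Ann. 370 (2018).

\bibitem[BS]{BS} M. Badger, R. Schul, \emph{Square packings and rectifiable doubling measures}, arXiv:2309.01283.

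\bibitem[BHS]{BHS} D. Bate, M. Hyde, R. Schul, \emph{Uniformly rectifiable metric spaces: Lipschitz images, bi-lateral weak geometric lemma and corona decompositions}, arXiv:2306.12933.

\bibitem[Br]{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[CFZ]{CFZ} Y. Chen, K. F\"assler, K. Zambanini, \emph{On low-dimensional uniform rectifiability in Heisenberg groups -- Part 2}, arXiv:2608.30269.

\bibitem[Da]{Da} G. David, \emph{Op\'erateurs d'int\'egrale singuli\`ere sur les surfaces r\'eguli\`eres}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem[DS1]{DS1} G. David, S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs}, Ast\'erisque 193 (1991).

\bibitem[DS2]{DS2} G. David, S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

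\bibitem[DT]{DT} G. David, T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[DF]{DF} D. Di Donato, K. F\"assler, \emph{Extensions and corona decompositions of low-dimensional intrinsic Lipschitz graphs in Heisenberg groups}, Ann. Mat. Pura Appl. 201 (2022).

\bibitem[Do]{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).

\bibitem[FPZ]{FPZ} K. F\"assler, A. Pinamonti, K. Zambanini, \emph{On low-dimensional uniform rectifiability in Heisenberg groups}, arXiv:2601.03837.

\bibitem[FV]{FV} K. F\"assler, I. Y. Violo, \emph{On various Carleson-type geometric lemmas and uniform rectifiability in metric spaces: Part 1}, arXiv:2310.10519.

\bibitem[FFP]{FFP} F. Ferrari, B. Franchi, H. Pajot, \emph{The geometric traveling salesman problem in the Heisenberg group}, Rev. Mat. Iberoam. 23 (2007).

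\bibitem[FK]{FK} J. Fischer, O. Kneuss, \emph{Bi-Sobolev solutions to the prescribed Jacobian inequality in the plane with $L^p$ bounds and applications to nonlinear elasticity}, J. Differential Equations 266 (2019).

\bibitem[Ga]{Ga} A. G\'asp\'ar, \emph{Solution of Laczkovich's Lipschitz mapping problem}, arXiv:2610.38834.

\bibitem[Gl]{Gl} G. Glaeser, \emph{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. 6 (1958).

\bibitem[Ha]{Ha} I. Hahlomaa, \emph{A sufficient condition for having big pieces of bilipschitz images of subsets of Euclidean space in Heisenberg groups}, preprint, 2012.

\bibitem[HS]{HS} W. Hebisch, A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. 96 (1990).

\bibitem[Hy]{Hy} M. Hyde, \emph{A $d$-dimensional analyst's travelling salesman theorem for general sets in $\R^n$}, arXiv:2006.16677.

\bibitem[Jo]{Jo} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990).

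\bibitem[Le]{Le} J.-C. L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. 149 (1999).

\bibitem[Li]{Li} S. Li, \emph{Stratified $\beta$-numbers and traveling salesman in Carnot groups}, J. Lond. Math. Soc. 106 (2022).

\bibitem[LS]{LS} S. Li, R. Schul, \emph{The traveling salesman problem in the Heisenberg group: upper bounding curvature}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Ma]{Ma} V. Magnani, \emph{Unrectifiability and rigidity in stratified groups}, Arch. Math. 83 (2004).

\bibitem[Mc]{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997).

\bibitem[Va]{Va} J. V\"ais\"al\"a, \emph{Bilipschitz and quasisymmetric extension properties}, Ann. Acad. Sci. Fenn. Ser. A I Math. 11 (1986).

\bibitem[Vi]{Vi} M. Villa, \emph{Sets with topology, the analyst's TST, and applications}, preprint, 2019.

\bibitem[WY]{WY} S. Wenger, R. Young, \emph{Lipschitz extensions into jet space Carnot groups}, Math. Res. Lett. 17 (2010).

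\end{thebibliography}

\end{document}
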